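\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{char}

\title[Quadrics of rank four]{Quadrics of rank four through canonical curves in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quadrics containing a smooth canonical curve are spanned by the tangent cones at the double points of the theta divisor, over any algebraically closed field. This settles the rank four quadrics problem in characteristic two, the case not covered by the theorems of Green and Smith--Varley. The same argument gives generation by quadrics of rank at most four for all irreducible nodal canonical curves and, outside characteristic two, for all integral canonical curves with planar singularities. As applications, we obtain determinantal generators for relative canonical ideals and a criterion for a lift of a Jacobian to be a Jacobian.
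\end{abstract}

\maketitle

\section{Introduction}

\subsection{The rank four quadrics problem}
Let $k$ be an algebraically closed field. By a {\em canonical curve} we mean an integral projective Gorenstein curve $C$ over $k$ whose dualizing sheaf $K$ is very ample. Write $g$ for its arithmetic genus, $V=H^0(C,K)$, and
\[
I_C=\ker\Big(\Sym V\longrightarrow\bigoplus_{n\geq 0}H^0(C,K^{n})\Big)
\]
for its {\em canonical ideal}. A dot will denote multiplication in $\Sym V$.

Suppose that $C$ is smooth. By Petri's theorem \cite{Petri,SD}, the ideal $I_C$ is generated by $(I_C)_2$ unless $C$ is trigonal or a plane quintic. The theta divisor $\Theta\subset\Pic^{g-1}(C)$ is a source of such quadrics. Its double points are the line bundles $L$ with $h^0(L)=2$. If $s_0,s_1$ and $t_0,t_1$ are bases of $H^0(L)$ and $H^0(K\otimes L^{-1})$, the tangent cone at $L$ has equation
\begin{equation}\label{cone}
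(s_0t_0)\cdot(s_1t_1)-(s_0t_1)\cdot(s_1t_0)\in (I_C)_2,
\end{equation}
in every characteristic \cite{Kempf}. The {\em rank four quadrics problem} asks whether these determinants span $(I_C)_2$. For $g=4$ this space is a line, so the problem concerns $g\geq5$.

The question goes back to the work of Andreotti--Mayer \cite{AM} on the Schottky problem. They treated the general complex curve, see also Arbarello--Harris \cite{AH}. Green \cite{Green} gave a positive answer for every smooth complex curve. Smith--Varley \cite{SV} reproved his theorem through the deformation theory of $\Theta$ and extended it to characteristic different from $2$. An analogue for higher syzygies of general curves was proved over $\mathbb{C}$ by Kemeny \cite{Kemeny}, and in part in characteristic $p>g$ by Wei \cite{Wei}.

\subsection{Characteristic two and singular curves}
To our knowledge the problem has remained open in characteristic $2$, where the syzygies of canonical curves are known to behave differently \cite{Sch86}. We also know of no version of Green's theorem for singular curves, even over $\mathbb{C}$, although the theorems of Noether and Petri have been studied in that setting \cite{Sch91,KM,FGMS}. Our main result covers both.

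\begin{theorem}\label{main}
Let $C$ be a canonical curve of genus $g\geq5$ with at worst planar singularities. If $\ch k=2$, assume that $C$ is smooth or nodal. Then $(I_C)_2$ is spanned by quadrics of the form $\ell_1\cdot\ell_2-\ell_3\cdot\ell_4$ with $\ell_i\in V$.

If $C$ is smooth, then $(I_C)_2$ is spanned by the tangent cones at the double points of rank four of $\Theta$.
\end{theorem}

Here a double point has {\em rank four} if the four linear forms in eq.~(\ref{cone}) are independent. Together with Petri's theorem, this gives the constructive form of Torelli's theorem in all characteristics.

\begin{corollary}
A smooth canonical curve of genus $g\geq 5$ which is neither trigonal nor a plane quintic is the scheme-theoretic intersection of the projectivized tangent cones at the double points of its theta divisor.
\end{corollary}

We make no claim about reducible curves, about non-planar singularities, or about singularities other than nodes in characteristic $2$.

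\subsection{Lifts of curves and of Jacobians}
Since no characteristic is excluded for smooth curves, Theorem \ref{main} can be used on the special fibre of any smooth family of non-hyperelliptic curves of genus $g\geq5$. Charalambous--Karagiannis--Kontogeorgis \cite{CKK} proved a relative form of Petri's theorem and a Nakayama-type criterion for generators of the relative canonical ideal. With that technique we show that the relative quadrics have a basis of determinants (Theorem \ref{relative}).

A lift of a Jacobian to characteristic $0$ need not be a Jacobian, even when it is the canonical lift \cite{OSe}. We show that a deformation of a non-hyperelliptic Jacobian of dimension $g\geq 5$, in equal or mixed characteristic, is a Jacobian exactly when the locus of double points of rank four deforms flatly (Theorem \ref{schottky}).

\subsection{Outline}
In Section \ref{sec:divisors} we show that the divisors of degree $g-1$ which move form a locus of codimension two which, apart from one exception, is generically reduced. A statement of this kind is also an ingredient of \cite{Green,SV}. In Section \ref{sec:plane} we recall Petri's basis of $(I_C)_2$. It reduces the problem to the quadrics containing the span of $g-3$ general points of $C$. Projection from these points gives a plane model $\nu:C\to\PP^2$ of degree $g+1$.

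Section \ref{sec:descent} contains the step that replaces deformation theory. Proposition \ref{descent} says that a section of $\nu^*\OO(2)$ whose two pullbacks to $C\times_{\PP^2}C$ agree is a quadratic form on $\PP^2$. In Section \ref{sec:main} we attach such a section to every linear functional that annihilates the determinants, and deduce Theorem \ref{main}. The two applications are proved in Sections \ref{sec:relative} and \ref{sec:theta}.

\section{Special divisors of degree $g-1$}\label{sec:divisors}

An integral curve is {\em hyperelliptic} if it has a morphism of degree $2$ to $\PP^1$. A canonical curve is not, since a general fibre of such a morphism imposes only one condition on $V$. We will need the results of this section for $C$ and for some of its partial normalizations. So let $X$ be an integral projective non-hyperelliptic curve of arithmetic genus $\gamma\geq4$, not necessarily Gorenstein. If $\ch k=2$ we assume that $X$ is smooth or nodal.

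Let $X^\circ$ be the smooth locus and $V_X=H^0(X,\omega_X)$. For an effective divisor $E$ on $X^\circ$, let $V_X(-E)$ be the space of differentials vanishing on $E$. By Riemann--Roch,
\begin{equation}\label{RR}
\dim V_X(-E)=h^0(\OO(E))+\gamma-1-\deg E.
\end{equation}
Set
\[
Y(X)=\{E\in\Sym^{\gamma-1}X^\circ\;:\;h^0(\OO(E))\geq2\}.
\]
This is the locus where the evaluation map $V_X\to H^0(\omega_X|_E)$, a map of vector bundles of ranks $\gamma$ and $\gamma-1$, is not surjective. Hence all its components have dimension at least $\gamma-3$.

\begin{definition}\label{good}
Let $E\in Y(X)$ be a reduced divisor with $h^0(\OO(E))=2$. Choose bases $1,\varphi$ of $H^0(\OO(E))$ and $u_0,u_1$ of $V_X(-E)$, and put
\[
Q_E=u_0\cdot(\varphi u_1)-u_1\cdot(\varphi u_0)\in\Sym^2V_X.
\]
We call $E$ {\em good} if $u_0,u_1,\varphi u_0,\varphi u_1$ are linearly independent.
\end{definition}

Up to a non-zero scalar, $Q_E$ is the determinant (\ref{cone}) for $L=\OO(E)$.

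\begin{lemma}\label{smooth}
Let $E=x_1+\cdots+x_{\gamma-1}$ be good. Near $(x_1,\ldots,x_{\gamma-1})\in(X^\circ)^{\gamma-1}$, the ideal of maximal minors of the evaluation map is generated by two functions with independent differentials.
\end{lemma}

\begin{proof}
At the given point the evaluation map has rank $\gamma-2$. Locally it is therefore equivalent to the direct sum of an identity matrix and a map $(a_0,a_1):\OO^2\to\OO$. The functions $a_0,a_1$ generate the ideal, and their differentials are given by the derivative of the evaluation map, taken from its kernel to its cokernel.

Choose a local parameter $z_j$ at $x_j$, and let $\lambda_j/z_j$ be the polar part of $\varphi$ there. Write $u\in V_X$ as $w_j(z_j)dz_j$ near $x_j$. The residue theorem for $\varphi u$ gives $\sum\lambda_jw_j(0)=0$, so $(\lambda_j)$ spans the dual of the cokernel. The differential attached to an element $u$ of the kernel $V_X(-E)$ is thus
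\[
\sum_j\lambda_jw_j'(0)\,dz_j.
\]
Its $j$-th term is the value of $\varphi u$ at $x_j$. So it vanishes only if $\varphi u\in V_X(-E)$, and this forces $u=0$ because $E$ is good.
\end{proof}

The dimension statement below is a case of Martens' theorem \cite{Martens} when $X$ is smooth. For the infinitesimal method compare \cite[Ch.~IV]{ACGH}.

\begin{proposition}\label{martens}
Every component of $Y(X)$ has dimension $\gamma-3$. If $\gamma\geq5$ and $X$ has no inseparable morphism of degree $3$ to $\PP^1$, then the general point of every component is good.
\end{proposition}

\begin{proof}
Let $Y_0$ be a component and let $h$ be the minimum of $h^0(\OO(E))$ on it. Let $Y_1\subset Y_0$ be the dense open set of divisors that attain this minimum and lie on no other component. If an irreducible family in $Y(X)$ meets $Y_1$, then its general member lies in $Y_1$. For $E\in Y_1$ write $E=G+F$, where $F$ is the base divisor of $|E|$. The line bundle $A=\OO(G)$ is globally generated.

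{\em Step 1: $h=2$.} After moving $G$ in $|A|$, we may choose a point $x$ of $G$ which is not in $F$. Then $h^0(\OO(E-x))=h-1$. If $h\geq3$, the divisors $E-x+y$ with $y\in X^\circ$ form an irreducible family in $Y(X)$ through $E$. By eq.~(\ref{RR}) its general member has $h^0=h-1$, a contradiction.

Thus $G$ is the polar divisor of a morphism $\varphi:X\to\PP^1$ of some degree $d\geq3$. Let $\mathcal{F}_E$ be the family of divisors $G'+F'$, where $G'$ is a fibre of $\varphi$ contained in $X^\circ$ and $F'\in\Sym^{\gamma-1-d}X^\circ$ is arbitrary. It is irreducible, lies in $Y(X)$ and contains $E$.

{\em Step 2: the inseparable case.} Suppose that $\varphi$ is inseparable for every $E\in Y_1$, and write $\varphi=\psi^p$ with $p=\ch k$. If $p=2$, then $\psi$ takes equal values on the two branches of each node, so it is a morphism on $X$. Then $1,\psi,\psi^2$ are independent sections of $A$, contrary to Step 1. If $p\geq3$, the support of $E$ has at most $\gamma-1-d+d/p$ points. This number is at most $\gamma-3$, with equality only for $p=d=3$. Since $\dim Y_0\geq\gamma-3$, we conclude that $\dim Y_0=\gamma-3$ and that $X$ has an inseparable morphism of degree $3$. This proves the proposition for $Y_0$.

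{\em Step 3: the separable case.} Now $\varphi$ is separable for some $E\in Y_1$, and the general member of $\mathcal{F}_E$ is reduced. So the reduced divisors form a dense open set $Y_2\subset Y_1$. Being good is an open condition on $Y_2$. If it holds somewhere, Lemma \ref{smooth} gives $\dim Y_0=\gamma-3$ and we are done.

Assume that it holds nowhere, and let $E\in Y_2$. There is a non-zero $u\in V_X(-E)$ with $\varphi u\in V_X(-E)$, that is, $V_X(-2G-F)\neq0$. The same is true for a general member $G'+F'$ of $\mathcal{F}_E$. As $F'$ is general of degree $\gamma-1-d$, we get
\[
h^0(\omega_X\otimes A^{-2})\geq\gamma-d,\qquad\text{and so}\qquad h^0(A^2)\geq d+1.
\]
Write $\varphi_*\OO_X=\OO\oplus\bigoplus_{i=1}^{d-1}\OO(-b_i)$. Then $\sum b_i=\gamma+d-1$, and all $b_i\geq2$ because $h^0(A)=2$. Since $h^0(A^2)=3+\#\{i:b_i=2\}$, it follows that
\[
\varphi_*\OO_X=\OO\oplus\OO(-2)^{d-2}\oplus\OO(-b),\qquad b=\gamma-d+3.
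\]
If $d\leq\gamma-2$, then $b\geq5$, and $\OO\oplus\OO(-2)^{d-2}$ is closed under multiplication for degree reasons. Its generic fibre is then a subextension of degree $d-1$ in a field extension of degree $d\geq3$, which is impossible.

Therefore $d=\gamma-1$ and $\OO(E)=A$. A non-zero map $A^2\to\omega_X$ is an isomorphism, since it is injective and both sheaves have the same Euler characteristic. The group $\Pic^0(X)$ has finite $2$-torsion, because either $\ch k\neq2$ or it is semi-abelian. Hence $Y_2$ is covered by finitely many pencils. This gives $\gamma-3\leq\dim Y_0\leq1$, so $\gamma=4$ and $\dim Y_0=\gamma-3$.
\end{proof}

\section{Petri's basis and the plane model}\label{sec:plane}

From now on $C$ satisfies the hypotheses of Theorem \ref{main}. We first derive the general position statement that we need, since the usual general position theorem can fail in positive characteristic.

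\begin{lemma}\label{pencil}
For a general effective divisor $D'$ of degree $g-2$ on $C^\circ$, the space $V(-D')$ has dimension $2$ and generates $K(-D')$.
\end{lemma}

\begin{proof}
General points impose independent conditions on any fixed subspace of $V$ until it is exhausted. Applying this to $V$, and to the hyperplane $V(-P)$ of sections vanishing at a singular point $P$, we get the dimension and see that $P$ is not a base point. A base point $y\in C^\circ$ would give $D'+y\in Y(C)$. This cannot happen for general $D'$, since $\dim Y(C)\leq g-3$.
\end{proof}

The next lemma is Petri's construction \cite{Petri}, see also \cite{SD,Mumford}.

\begin{lemma}\label{petri}
We have $\dim(I_C)_2=\binom{g-2}{2}$. For every dense open set $B\subset(C^\circ)^{g-3}$, the space $(I_C)_2$ is spanned by its subspaces $(I_C)_2\cap \big(V(-D)\cdot V\big)$ with $D\in B$.
\end{lemma}

\begin{proof}
Choose $D'=x_1+\cdots+x_{g-2}$ general, so that Lemma \ref{pencil} applies and every $D'-x_i$ lies in $B$. By the base point free pencil trick, the kernel of $V(-D')\otimes V\to H^0(K^2)$ is $H^0(\OO(D'))$. It is one-dimensional, spanned by $u_0\otimes u_1-u_1\otimes u_0$ for a basis $u_0,u_1$ of $V(-D')$. Hence $(I_C)_2$ meets $V(-D')\cdot V$ trivially and embeds in $\Sym^2(V/V(-D'))$.

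Choose $v_i\in V(-(D'-x_i))$ not vanishing at $x_i$. The classes of the $v_i$ form a basis of $V/V(-D')$. Evaluation at $x_i$ shows that $v_i\cdot v_i$ does not occur in the image of any element of $(I_C)_2$. On the other hand
\[
\dim(I_C)_2\geq\binom{g+1}{2}-(3g-3)=\binom{g-2}{2}.
\]
So $(I_C)_2$ has a basis $Q_{ij}\equiv v_i\cdot v_j$ modulo $V(-D')\cdot V$, indexed by $i<j$. Finally, $Q_{ij}$ lies in $V(-(D'-x_i))\cdot V$.
\end{proof}

For a singular point $P$ with ideal sheaf $\mathfrak{m}_P$, let $C_P=\Spec\mathcal{E}nd(\mathfrak{m}_P)$. This is a partial normalization of $C$; if $P$ is a node, it is the normalization at $P$. We have $\mathcal{E}nd(\mathfrak{m}_P)=\mathcal{H}om(\mathfrak{m}_P,\OO_C)$ because $P$ is singular, and this sheaf contains $\OO_C$ with colength one because $C$ is Gorenstein. Thus $C_P$ has genus $g-1$, its dualizing sheaf is $\mathfrak{m}_PK$, and $V_{C_P}=V(-P)$.

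\begin{definition}
The curve $C$ is {\em exceptional} if some $C_P$ is hyperelliptic, or if $C$ has an inseparable morphism of degree $3$ to $\PP^1$.
\end{definition}

A smooth canonical curve is never exceptional, since an inseparable morphism of degree $3$ would make it rational.

\begin{lemma}\label{exceptional}
If $C$ is exceptional, then $(I_C)_2$ is spanned by the $2\times2$ minors of a $2\times(g-2)$ matrix of linear forms.
\end{lemma}

\begin{proof}
Let $\varphi$ be the morphism of degree $2$ on $C_P$, or of degree $3$ on $C$, normalized so that its polar divisor $G$ and one of its zeros $x$ lie in $C^\circ$. By eq.~(\ref{RR}), the differentials on $C_P$, respectively $C$, that vanish on $G$ contain a space $W$ of dimension $g-2$. Both $W$ and $\varphi W$ lie in $V$.

Take a basis $w_i$ of $W$ with orders $n_1<\cdots<n_{g-2}$ at $x$, and let $a>0$ be the order of $\varphi$ at $x$. The minors $w_i\cdot(\varphi w_j)-w_j\cdot(\varphi w_i)$ with $i<j$ lie in $I_C$. Filter $V$ by order at $x$, and let $T_n$ span the graded piece of order $n$. The initial form of such a minor is a combination, with non-zero coefficients, of $T_{n_i}T_{n_j+a}$ and $T_{n_j}T_{n_i+a}$. The first monomial has the larger difference of indices, and it determines $(i,j)$. So the $\binom{g-2}{2}$ minors are independent, and they span by Lemma \ref{petri}.
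\end{proof}

In the remaining cases we use the projection from $g-3$ general points.

\begin{lemma}\label{plane}
Suppose that $C$ is not exceptional. There is a dense open set $B\subset(C^\circ)^{g-3}$ such that the following hold for all $D\in B$.
\begin{enumerate}[(i)]
\item The space $U=V(-D)$ has dimension $3$ and generates $H=K(-D)$, so it defines a morphism $\nu:C\to\PP^2$.
\item Only finitely many pairs $x,y\in C^\circ$ satisfy $D+x+y\in Y(C)$.
\item For every singular point $P$, the scheme $\nu^{-1}(\nu(P))$ is the reduced point $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{pencil} to $D+x$ for two general points $x$. Part (ii) holds because $\dim Y(C)\leq g-3$.

For (iii) we must show that the pencil $V(-P-D)$ generates $\mathfrak{m}_PH$. Since $K$ is very ample and $P$ is planar, $V(-P)$ surjects onto the two-dimensional space $\mathfrak{m}_PK/\mathfrak{m}_P^2K$. The kernel has dimension $g-3$, so none of its non-zero elements vanishes on a general $D$. Hence the pencil generates at $P$. For another singular point $P'$, the space $V(-P-P')$ has dimension $g-2$. So $V(-P-P'-D)$ is a line, and the pencil generates at $P'$. Finally, if it fails to generate at $y\in C^\circ$, then $D+y\in Y(C_P)$. Proposition \ref{martens} applies to $C_P$ and gives $\dim Y(C_P)\leq g-4$, which excludes this for general $D$.
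\end{proof}

\section{A criterion for descent to the plane}\label{sec:descent}

In this section $C$ is not exceptional and $D\in B$ is fixed. Note that $\deg H=g+1$ and $H^0(H)=U$. Define vector bundles $M$ and $M_K$ by the exact sequences
\begin{equation}\label{kernel}
0\to M\to U\otimes\OO_C\to H\to0,\qquad 0\to M_K\to V\otimes\OO_C\to K\to0.
\end{equation}
Let $S=C\times C$, an integral Gorenstein surface, with projections $p_1,p_2$ and diagonal $\Delta$. Let $Z=C\times_{\PP^2}C\subset S$. On $Z$, both $p_1^*H$ and $p_2^*H$ are identified with the pullback of $\OO_{\PP^2}(1)$. By Lemma \ref{plane}, $\nu$ is an embedding over the complement of a finite subset of $\PP^2$. So the schemes $Z$ and $\Delta$ agree outside a finite set.

\begin{proposition}\label{descent}
If $f\in H^0(H^2)$ satisfies $p_1^*f=p_2^*f$ on the scheme $Z$, then $f$ lies in the image of $\Sym^2U$.
\end{proposition}

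The proof rests on two lemmas. The first uses the filtration of $M_K$ from Green--Lazarsfeld \cite{GL}.

\begin{lemma}\label{vanishing}
$H^0(H^{-1}\otimes M_K^\vee)=0$.
\end{lemma}

\begin{proof}
Take $D'=x_1+\cdots+x_{g-2}$ as in Lemma \ref{pencil}. Comparing the evaluation maps of $V(-D')$ and $V$, and dualizing, gives
\[
0\to\bigoplus_i\OO(x_i)\to M_K^\vee\to K(-D')\to0.
\]
The line bundles $\OO(x_i)$ and $K(-D')$ have degrees $1$ and $g$. Neither receives a non-zero map from $H$, which has degree $g+1$.
\end{proof}

\begin{lemma}\label{sequence}
Let $\mathcal{G}=\mathcal{H}om(\II_\Delta,\OO_S)$. There is an exact sequence
\begin{equation}\label{koszul}
0\to p_2^*H^{-1}\otimes\mathcal{G}\to p_1^*H\otimes p_2^*M\to\II_Z\otimes p_1^*H^2\to0,
\end{equation}
and $R^1p_{2*}\mathcal{G}\cong M_K^\vee$.
\end{lemma}

\begin{proof}
The composite $p_2^*M\to U\otimes\OO_S\to p_1^*H$ is the pullback of the standard equations of the diagonal of $\PP^2$, so its image is $\II_Z\otimes p_1^*H$. Write it locally as $(a_1,a_2):\OO_S^2\to\OO_S$. Its kernel consists of the vectors $c\,(-a_2,a_1)$, where $c$ is a rational function with $c\,\II_Z\subset\OO_S$. This condition is equivalent to $c\,\II_\Delta\subset\OO_S$, because $S$ is Cohen--Macaulay and $\II_\Delta/\II_Z$ has finite support. Hence the kernel is $\det(p_2^*M)\otimes p_1^*H^{-1}\otimes\mathcal{G}$. As $\det M\cong H^{-1}$, twisting by $p_1^*H$ gives (\ref{koszul}).

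The diagonal is Cohen--Macaulay of codimension one in a Gorenstein surface, so $\mathcal{E}xt^i(\II_\Delta,\OO_S)=0$ for $i>0$. The direct images of $\II_\Delta\otimes p_1^*K$ under $p_2$ are $M_K$ in degree $0$ and $\OO_C$ in degree $1$, both locally free. Relative duality for $p_2$, whose dualizing sheaf is $p_1^*K$, now gives $R^1p_{2*}\mathcal{G}\cong M_K^\vee$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Let $W\subset H^0(H^2)$ be the space of sections satisfying the hypothesis, and let $W_0\subset W$ be the image of $\Sym^2U$. Let $N$ and $N_0$ be the kernels of the surjections $W\otimes\OO_C\to H^2$ and $W_0\otimes\OO_C\to H^2$. Then
\[
N/N_0\cong(W/W_0)\otimes\OO_C.
\]
Applying $p_{2*}$ to (\ref{koszul}) gives an exact sequence
\[
U\otimes M\to\mathcal{A}\to H^{-1}\otimes M_K^\vee,\qquad
\mathcal{A}=p_{2*}(\II_Z\otimes p_1^*H^2)\subset H^0(H^2)\otimes\OO_C.
\]
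The image of the first map is $N_0$, since $U\cdot M$ is the kernel of $\Sym^2U\otimes\OO_C\to H^2$.

We claim that $N\subset\mathcal{A}$. Indeed, let $\sum f_j\otimes a_j$ be a local section of $N$, with $f_j\in W$. On $Z$ we have
\[
\sum p_2^*a_j\;p_1^*f_j=p_2^*\Big(\sum a_jf_j\Big)=0.
\]
It follows that $(W/W_0)\otimes\OO_C$ embeds in $H^{-1}\otimes M_K^\vee$. By Lemma \ref{vanishing}, $W=W_0$.
\end{proof}

\section{The quadrics of the canonical ideal}\label{sec:main}

We now prove the following precise form of Theorem \ref{main}.

\begin{theorem}\label{span}
If $C$ is not exceptional, then the quadrics $Q_E$ of the good divisors $E$ span $(I_C)_2$.
\end{theorem}

Fix a linear functional $\xi$ on $\Sym^2V$ with $\xi(Q_E)=0$ for all good $E$. We must show that $\xi$ vanishes on $(I_C)_2$.

For $D\in B$, the bilinear form $(u,v)\mapsto\xi(u\cdot v)$ on $U\times V$ is an element of $U^\vee\otimes V^\vee=H^1(U^\vee\otimes\OO_C)$. Let
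\[
\xi_D\in H^1(M^\vee)
\]
be its image. Under Serre duality, $\xi_D$ is the functional induced by $\xi$ on
\[
H^0(M\otimes K)=\ker\big(U\otimes V\to H^0(K^2)\big),
\]
a space which maps onto $(I_C)_2\cap(U\cdot V)$. Our goal is to show that $\xi_D=0$ for general $D$.

Choose a basis $u_0,u_1,u_2$ of $U$, and let $e_0,e_1,e_2$ be the corresponding frame of $U\otimes\OO_C$. Multiplication by
\[
\kappa=u_2\,e_0\wedge e_1-u_1\,e_0\wedge e_2+u_0\,e_1\wedge e_2
\]
identifies $H^{-1}$ with $\bigwedge^2M$, and hence $M^\vee$ with $M\otimes H$. Another basis changes this identification by a non-zero scalar. We regard $\xi_D$ as an element of $H^1(M\otimes H)$.

\begin{lemma}\label{pairing}
Let $\Gamma\geq0$ be a divisor on $C^\circ$ on which the sections $u_0,u_1$ of $H$ vanish. The coefficient of $e_2$ defines a map $M\otimes H\to H(-\Gamma)$. Up to sign, the image of $\xi_D$ in $H^1(H(-\Gamma))=H^0(\OO(D+\Gamma))^\vee$ is the functional
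\[
s\mapsto\xi\big(u_0\cdot(su_1)-u_1\cdot(su_0)\big).
\]
\end{lemma}

\begin{proof}
Let $m=\sum m_ie_i$ be a local section of $M$, so that $\sum m_iu_i=0$. Since $u_2$ generates $H$ along $\Gamma$, the function $m_2$ vanishes on $\Gamma$. The same relation gives
\[
(u_1e_0-u_0e_1)\wedge m=-m_2\,\kappa.
\]
So, up to sign, our map is the dual of the map $H^{-1}(\Gamma)\to M$ given by $u_1e_0-u_0e_1$. Twisted by $K$, the latter sends $s\in H^0(\OO(D+\Gamma))$ to $u_0\otimes su_1-u_1\otimes su_0\in U\otimes V$. The claim follows by Serre duality.
\end{proof}

Shrink $B$ so that it is affine and the spaces $U$ form a trivial bundle on it, and fix a frame of this bundle. On $C\times B$ the line bundles $H$ form a line bundle $\mathcal{H}$, the maps $\nu$ form a morphism to $\PP^2\times B$, and there is an exact sequence
\begin{equation}\label{family}
0\to\mathcal{M}\otimes\mathcal{H}\to\mathcal{H}^{\oplus3}\to\mathcal{H}^2\to0.
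\end{equation}
We write $\delta$ for its connecting homomorphism, and also for that of its restriction to a fibre.

\begin{lemma}\label{section}
There is a section $f\in H^0(C\times B,\mathcal{H}^2)$ whose restrictions $f_D$ satisfy $\delta(f_D)=\xi_D$ for all $D\in B$.
\end{lemma}

\begin{proof}
The definition of $\xi_D$ makes sense over $B$. It gives a class in $H^1(C\times B,\mathcal{M}\otimes\mathcal{H})$ that restricts to $\xi_D$ on each fibre. We must show that its image in $H^1(C\times B,\mathcal{H})^{\oplus3}$ is zero. Since $h^1(H)=h^0(\OO(D))=1$ for all $D\in B$, this module is locally free and commutes with base change. As $B$ is reduced, it suffices to check the vanishing on each fibre. There it follows from Lemma \ref{pairing} with $\Gamma=0$, applied to the cyclic permutations of the basis, because $s$ is then constant.
\end{proof}

\begin{lemma}\label{node}
Let $D\in B$ and let $E=D+x+y$ be good. Then $\nu(x)=\nu(y)$, and $f_D(x)=f_D(y)$ in the fibre of $\OO_{\PP^2}(2)$ at this point.
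\end{lemma}

\begin{proof}
Choose a basis of $U$ in which $u_0,u_1$ span $V(-E)$. Both vanish at $x$ and $y$, so $\nu(x)=\nu(y)$. For $\Gamma=x+y$ there is a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&M\otimes H\ar[r]\ar[d]&U\otimes H\ar[r]\ar[d]&H^2\ar[r]\ar[d]&0\\
0\ar[r]&H(-\Gamma)\ar[r]&H\ar[r]&H|_\Gamma\ar[r]&0.
}
\]
The middle arrow takes the coefficient of $e_2$, and the right one restricts to $\Gamma$ and divides by $u_2$. The space $H^0(\OO(E))$ is spanned by $1$ and $\varphi$, and $\xi(Q_E)=0$. By Lemma \ref{pairing}, $\delta(f_D)$ therefore maps to zero in $H^1(H(-\Gamma))$. Hence $(f_D/u_2)|_\Gamma$ is the restriction of an element of $H^0(H)=U$. Such a restriction is a scalar multiple of $u_2|_\Gamma$, so $f_D/u_2^2$ has the same value at $x$ and $y$.
\end{proof}

Proposition \ref{descent} requires an equality on the scheme $Z$, which need not be reduced. We obtain it by letting $D$ vary.

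\begin{lemma}\label{scheme}
For every $D\in B$ we have $p_1^*f_D=p_2^*f_D$ on $Z$.
\end{lemma}

\begin{proof}
Let $\mathcal{Z}\subset C\times C\times B$ be the fibre product of $C\times B$ with itself over $\PP^2\times B$. Its fibre over $D$ is $Z$. The section $p_1^*f-p_2^*f$ on $\mathcal{Z}$ vanishes on $\Delta\times B$. So it is a section of
\[
\mathcal{T}=(\II_{\Delta\times B}/\II_{\mathcal{Z}})\otimes p_1^*\mathcal{H}^2,
\]
and we show that it is zero.

By Lemma \ref{plane}(iii), a point of $\mathcal{Z}$ with a singular coordinate has the form $(P,P,D)$, and $C\times B\to\PP^2\times B$ is unramified at $(P,D)$. So $\mathcal{Z}=\Delta\times B$ near such a point, and $\mathcal{T}$ is supported in the smooth variety $C^\circ\times C^\circ\times B$. There $\Delta\times B$ is a Cartier divisor and $\II_{\mathcal{Z}}$ has two local generators. Hence $\II_{\mathcal{Z}}=\II_{\Delta\times B}\,\II_{\mathcal{Y}}$ for a subscheme $\mathcal{Y}$ defined locally by two equations, and $\mathcal{T}$ is an invertible sheaf on $\mathcal{Y}$.

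A point $(x,y,D)$ lies on $\mathcal{Y}$ exactly when $U\to H^0(H|_{x+y})$ is not surjective, that is, when $D+x+y\in Y(C)$. This includes the case $x=y$, where the condition says that $d\nu$ vanishes at $x$. Every component of $\mathcal{Y}$ has dimension at least $g-3$, and the map $\mathcal{Y}\to Y(C)$ has finite fibres. By Proposition \ref{martens}, $\mathcal{Y}$ is a local complete intersection of codimension two, and the general point of each of its components gives a good divisor $E=D+x+y$.

Near such a point all $g-1$ coordinates are distinct, and $\mathcal{Y}$ is defined by the maximal minors of $U\to H|_x\oplus H|_y$. Since $U$ is the kernel of the surjection $V\to H^0(K|_D)$, these generate the same ideal as the maximal minors of $V\to H^0(K|_E)$. By Lemma \ref{smooth}, $\mathcal{Y}$ is smooth at this point. Being Cohen--Macaulay and generically reduced, $\mathcal{Y}$ is reduced. Lemma \ref{node} shows that our section of $\mathcal{T}$ vanishes at a dense set of points of $\mathcal{Y}$, so it is zero.
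\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
By Lemma \ref{scheme} and Proposition \ref{descent}, each $f_D$ lies in the image of $U\otimes H^0(H)\to H^0(H^2)$. Hence $\xi_D=\delta(f_D)=0$, and $\xi$ vanishes on $(I_C)_2\cap(V(-D)\cdot V)$ for all $D\in B$. By Lemma \ref{petri}, it vanishes on $(I_C)_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{exceptional} if $C$ is exceptional and Theorem \ref{span} otherwise. A smooth curve is not exceptional, and for a good divisor $E$ on it, $Q_E$ is the tangent cone of $\Theta$ at the rank four double point $\OO(E)$.
\end{proof}

\section{Determinantal generators for relative curves}\label{sec:relative}

Let $R$ be a noetherian henselian local ring with residue field $k$, for instance a power series ring over the Witt vectors. Let $\mathcal{X}\to\Spec R$ be flat and projective with special fibre $C$. Put $\mathcal{V}=H^0(\mathcal{X},\omega_{\mathcal{X}/R})$, and let $I_{\mathcal{X}}$ be the kernel of
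\begin{equation}\label{relmap}
\Sym\mathcal{V}\to\bigoplus_{n\geq0}H^0(\mathcal{X},\omega_{\mathcal{X}/R}^{n}).
\end{equation}

\begin{theorem}\label{relative}
Suppose that $C$ is not exceptional. Then $(I_{\mathcal{X}})_2$ is a free $R$-module with a basis of quadrics $\ell_1\cdot\ell_2-\ell_3\cdot\ell_4$, where $\ell_i\in\mathcal{V}$. If $I_C$ is generated by quadrics, then this basis generates $I_{\mathcal{X}}$.
\end{theorem}

The first of the two lemmas needed follows the approach of \cite[Theorem 4 and Lemma 5]{CKK}.

\begin{lemma}\label{nakayama}
Each $(I_{\mathcal{X}})_n$ is free, and $(I_{\mathcal{X}})_n\otimes_Rk=(I_C)_n$. A set of homogeneous elements of $I_{\mathcal{X}}$ whose reductions generate $I_C$ generates $I_{\mathcal{X}}$.
\end{lemma}

\begin{proof}
The modules $H^0(\omega_{\mathcal{X}/R}^n)$ are free and commute with base change. For $n\geq2$ this holds because $H^1(K^n)=0$, and for $n=0,1$ it follows from $H^0(\OO_C)=k$ and duality. The reduction of (\ref{relmap}) is surjective by Noether's theorem, which holds for all integral Gorenstein canonical curves \cite{KM}. By Nakayama's lemma (\ref{relmap}) is surjective, and so it splits in each degree. This proves the first assertion. The second follows by applying Nakayama's lemma in each degree.
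\end{proof}

\begin{lemma}\label{lift}
For every good divisor $E$ on $C$, the quadric $Q_E$ lifts to an element of $(I_{\mathcal{X}})_2$ of the form $\ell_1\cdot\ell_2-\ell_3\cdot\ell_4$.
\end{lemma}

\begin{proof}
Consider the evaluation map of $\mathcal{V}$ on the $(g-1)$-fold fibre power of the smooth locus of $\mathcal{X}/R$. Near an ordering of $E$ it is equivalent to the direct sum of an identity matrix and a map $(a_0,a_1):\OO^2\to\OO$. By Lemma \ref{smooth}, the scheme $a_0=a_1=0$ is smooth over $R$ at this point. Since $R$ is henselian, $E$ lifts to a relative divisor $\mathcal{E}$ at which $a_0$ and $a_1$ vanish.

The map $\mathcal{V}\to H^0(\omega_{\mathcal{X}/R}|_{\mathcal{E}})$ is then equivalent to the direct sum of an identity matrix and a zero matrix. So is its transpose $H^0(\OO(\mathcal{E})|_{\mathcal{E}})\to H^1(\OO_{\mathcal{X}})$. The kernels of both maps therefore commute with reduction. Hence $u_0,u_1$ lift to sections $\tilde u_0,\tilde u_1$ of $\omega_{\mathcal{X}/R}(-\mathcal{E})$, and $\varphi$ lifts to a section $\tilde\varphi$ of $\OO(\mathcal{E})$. The required lift is $\tilde u_0\cdot(\tilde\varphi\tilde u_1)-\tilde u_1\cdot(\tilde\varphi\tilde u_0)$.
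\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
By Theorem \ref{span}, $(I_C)_2$ has a basis of quadrics $Q_E$ with $E$ good. Lift them by Lemma \ref{lift} and apply Lemma \ref{nakayama}.
\end{proof}

\section{Deformations of the theta divisor}\label{sec:theta}

Let $C$ be a smooth canonical curve of genus $g\geq5$, with Jacobian $J$. We translate $\Theta$ into $J$ and identify the cotangent spaces of $J$ with $V$. Let $\Lambda$ be $k$ if $\ch k=0$, and the ring of Witt vectors of $k$ otherwise.

Let $\mathcal{J}$ be a principally polarized deformation of $J$ over a complete noetherian local $\Lambda$-algebra $R$ with residue field $k$. Then $\Theta$ extends to a relative theta divisor $\Theta_R\subset\mathcal{J}$, unique up to translation. Its {\em relative singular scheme} is defined by a local equation of $\Theta_R$ together with the partial derivatives of that equation over $R$.

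\begin{theorem}\label{schottky}
The deformation $\mathcal{J}$ is the Jacobian of a deformation of $C$ over $R$ if and only if the relative singular scheme of $\Theta_R$ is flat over $R$ at every rank four double point of $\Theta$.
\end{theorem}

We deduce this from Theorem \ref{main} by the method of Andreotti--Mayer \cite{AM}, see also \cite{SV}. The following known facts hold in every characteristic.
\begin{enumerate}[(a)]
\item The universal deformation rings $R_J$ of the principally polarized variety $J$ and $R_C$ of $C$ are power series rings over $\Lambda$, in $g(g+1)/2$ and $3g-3$ variables respectively. As $C$ is not hyperelliptic, $R_J\to R_C$ is surjective \cite{Oort,OSt}.
\item Near a double point, $\Theta$ is defined by the determinant of a $2\times2$ matrix whose entries have as differentials the four linear forms of eq.~(\ref{cone}), see \cite{Kempf}. The matrix computes the cohomology of the Poincar\'e bundle, so it extends over any deformation of $C$.
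\end{enumerate}
We also need the heat equation to first order. For its algebraic theory see Welters \cite{Welters}. The form below involves no division by $2$.

\begin{lemma}\label{heat}
The first order principally polarized deformations of $J$ are parametrized by $\xi\in(\Sym^2V)^\vee$, in such a way that the following holds. Near a double point $L$ where $\Theta$ has equation $\theta$, a deformed theta divisor has equation $\theta+\varepsilon\theta'$, and $\theta'(L)$ is the value of $\xi$ on the quadratic term of $\theta$.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}$ be the maximal ideal at the origin of $J$. Extend $\xi$ from $\mathfrak{m}^2/\mathfrak{m}^3=\Sym^2V$ to a functional on $\mathfrak{m}/\mathfrak{m}^3$. By translation this gives an invariant differential operator $\partial$ of order at most two, with
\begin{equation}\label{leibniz}
\partial(ab)=a\,\partial b+b\,\partial a+\xi(da\cdot db).
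\end{equation}
Let $\theta_\alpha=g_{\alpha\beta}\theta_\beta$ be local equations of $\Theta$. The vector fields $v_{\alpha\beta}(a)=\xi(d\log g_{\alpha\beta}\cdot da)$ form a cocycle, so the maps $1+\varepsilon v_{\alpha\beta}$ glue a deformation of $J$ over $k[\varepsilon]$. By eq.~(\ref{leibniz}),
\[
\theta_\alpha+\varepsilon\,\partial\theta_\alpha=(g_{\alpha\beta}+\varepsilon\,\partial g_{\alpha\beta})\,(1+\varepsilon v_{\alpha\beta})(\theta_\beta+\varepsilon\,\partial\theta_\beta).
\]
Thus the equations $\theta_\alpha+\varepsilon\,\partial\theta_\alpha$ define a deformation of $\Theta$. At a double point, $\partial\theta_\alpha$ takes the stated value.

The class of $(d\log g_{\alpha\beta})$ in $H^1(J,\OO_J)\otimes V$ is, up to sign, the differential of the principal polarization. It is therefore non-degenerate, and the map $\xi\mapsto[v_{\alpha\beta}]\in H^1(J,\OO_J)\otimes V^\vee$ is injective. By (a) and a comparison of dimensions, we have obtained all first order principally polarized deformations.
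\end{proof}

\begin{proof}[Proof of Theorem \ref{schottky}]
Let $L$ be a double point of rank four. By (b) there are formal coordinates $x_1,\ldots,x_4,z_1,\ldots,z_{g-4}$ at $L$ in which $\Theta$ has equation $x_1x_2-x_3x_4$. Lift the coordinates to the universal deformation over $R_J$, and lift this equation to an equation $\theta$ of its theta divisor.

The four partial derivatives $\partial\theta/\partial x_i$ reduce to $x_2,x_1,-x_4,-x_3$. So the quotient of $R_J[[x,z]]$ by them is $R_J[[z]]$. Let $h_L\in R_J[[z]]$ be the image of $\theta$. Its coefficients lie in the maximal ideal of $R_J$. After any local base change $R_J\to R$, the completed local ring of the relative singular scheme at $L$ is
\[
R[[z]]\big/\big(h_L,\partial h_L/\partial z_1,\ldots,\partial h_L/\partial z_{g-4}\big).
\]
Its special fibre is $k[[z]]$, so it is flat over $R$ if and only if $h_L$ maps to zero in $R[[z]]$. Let $\mathfrak{a}\subset R_J$ be the ideal generated by the coefficients of all the $h_L$. Then the flatness condition of the theorem holds exactly when $R_J\to R$ kills $\mathfrak{a}$.

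By (b), the theta divisor over $R_C$ has equation $x_1x_2-x_3x_4$ in suitable relative coordinates at $L$, so it satisfies the flatness condition. Thus there is a surjection $R_J/\mathfrak{a}\to R_C$, and it remains to show that it is an isomorphism.

For the first order deformation given by $\xi$, Lemma \ref{heat} shows that $h_L(0)$ is $\varepsilon$ times the value of $\xi$ on the tangent cone at $L$, up to a unit. If this deformation kills $\mathfrak{a}$, then $\xi$ vanishes on $(I_C)_2$ by Theorem \ref{main}. These functionals form a space of dimension $3g-3$. Hence $R_J/\mathfrak{a}$ is a quotient of a power series ring over $\Lambda$ in $3g-3$ variables. It surjects onto $R_C$, which is such a ring, and therefore $R_J/\mathfrak{a}=R_C$.
\end{proof}

\end{document}
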